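\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ub}{\underline{u}}
\newcommand{\Hb}{\underline{H}}
\newcommand{\chib}{\underline{\chi}}
\newcommand{\etab}{\underline{\eta}}
\newcommand{\omb}{\underline{\omega}}
\newcommand{\betab}{\underline{\beta}}
\newcommand{\alphab}{\underline{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\bulk}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\title{Large data for the massless Einstein--Vlasov system\\ as a small data problem}
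\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the semi-global existence and trapped surface formation theorem of Athanasiou, Mondal and Yau for the massless Einstein--Vlasov system. One conformal rescaling turns the problem into a small data problem on a bounded domain, uniformly up to past null infinity. No weighted norms, elliptic estimates or renormalized curvature components are needed, and the nonlinear terms are all estimated at once. Like the original proof, ours propagates two derivatives of curvature and three of the distribution function. One bound on the initial hypersurface, which the original proof uses but does not list, appears here as a hypothesis. It can be dropped if five derivatives of the initial distribution are bounded.
\end{abstract}

\noindent\textit{MSC2020 Mathematics Subject Classification: 35Q83, 83C05, 83C57, 83C75.}

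\tableofcontents

\section{Introduction}

Let $(\mathcal M,g)$ be a four-dimensional spacetime and $\mathcal P\subset T\mathcal M$ the bundle of nonzero future-directed null vectors. We consider metrics in double null form,
\begin{equation}\label{metric}
g=-4\Omega^2\,du\,d\ub+\gamma_{AB}(d\theta^A-b^Adu)(d\theta^B-b^Bdu),
\end{equation}
where $\theta$ ranges over $\mathbb S^2$, equipped with a fixed finite atlas. The level sets $H_u$ of $u$ and $\Hb_{\ub}$ of $\ub$ meet in spheres $S_{u,\ub}$. We normalize by $\Omega=1$ on $H_{u_\infty}\cup\Hb_0$ and $b=0$ on $\Hb_0$. Put $e_3=\partial_u+b$ and $e_4=\Omega^{-2}\partial_{\ub}$, and write momenta as $p=p^3e_3+p^4e_4+p^A\partial_{\theta^A}$. The \emph{massless Einstein--Vlasov system} asks for $g$ and a function $f:\mathcal P\to[0,\infty)$, constant along the geodesic flow, such that
\begin{equation}\label{EV}
\operatorname{Ric}_{\mu\nu}=T_{\mu\nu},\qquad T_{\mu\nu}=\int f\,p_\mu p_\nu\,\frac{\sqrt{\det\gamma}}{p^3}\,dp^1dp^2dp^3 .
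\end{equation}

\subsection{Historical background}

A closed spacelike surface is \emph{trapped} if both null expansions $\tr\chi$ and $\tr\chib$ are negative on it. This is the key hypothesis of Penrose's incompleteness theorem \cite{Pe}. Christodoulou \cite{C09} proved that such surfaces form in vacuum from short pulse data. Other proofs and extensions are due to Klainerman--Rodnianski \cite{KR}, Reiterer--Trubowitz \cite{RT}, An--Luk \cite{AL} and An \cite{An}, whose large parameter $a$ we use.

Recently Carruth \cite{Ca} observed that a boost followed by a dilation makes short pulse data small. He deduced a vacuum trapped surface theorem, in a finite region, from Rendall's local existence theorem \cite{Re}. In spirit, his is the closest work to ours.

\subsection{The Einstein--Vlasov system}

Taylor \cite{Ta} proved the stability of Minkowski space for \eqref{EV} in a double null gauge, estimating derivatives of $f$ through Jacobi fields. Athanasiou, Mondal and Yau \cite{AMY} treated large data. They commute with modified horizontal lifts, for which derivatives of the connection combine into curvature. They couple this to An's weighted norms and to elliptic estimates for $\chi$ and $\eta$. Shen, Song and Wan \cite{SSW} have since used other commutators to study weak null singularities. Friedrich's conformal field equations \cite{Fr} were extended to \eqref{EV} by Joudioux, Thaller and Valiente Kroon \cite{JTV}.

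\subsection{Main theorem}

We prove the following form of \cite[Theorem 1.2]{AMY}. The notation is standard and is recalled in Section~\ref{gauge}.

\begin{theorem}\label{main}
For every $\I\ge1$ there are $a_0$ and $C$ with the following property. Let $a>a_0$ and $u_\infty<-a/4$. Consider smooth characteristic data for \eqref{EV} on $H_{u_\infty}\cup\Hb_0$, with shear $\hat\chi_0$ and distribution $f_0$ on $H_{u_\infty}\cap\{0\le\ub\le1\}$, such that:
\begin{enumerate}
\item[\textup{(i)}] $|\nabla_4^m(|u_\infty|\nabla)^i\hat\chi_0|\le\I a^{1/2}|u_\infty|^{-1}$ for $i+m\le5$.
\item[\textup{(ii)}] The data on $\Hb_0$ are Minkowskian, with $f=0$, and the data on $H_{u_\infty}$ join smoothly to Minkowskian data in $\ub\le0$.
\item[\textup{(iii)}] $f_0$ has compact support, on which $0<p^3\le\I$ and $u_\infty^2(p^4+|p^A|)\le\I p^3$. Its derivatives of orders $0,\dots,3$ along
\[
\partial_{\ub},\qquad a^{-1/2}\partial_{\theta^A},\qquad u_\infty^{-2}p^3\partial_{p^A},\qquad p^3\partial_{p^3}
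\]
are bounded by $\I a$.
\item[\textup{(iv)}] Either the last bound also holds at orders $4$ and $5$, or, with norms in $L^2(H_{u_\infty})$,
\begin{equation}\label{flux0}
\frac{|u_\infty|}{a^{1/2}}\big\|(|u_\infty|\nabla)^2\chib\big\|+\frac{|u_\infty|^2}{a}\big\|(|u_\infty|\nabla)^2(\rho,\sigma)\big\|+\frac{|u_\infty|^3}{a^{3/2}}\big\|(|u_\infty|\nabla)^2\betab\big\|\le\I .
\end{equation}
\end{enumerate}

\noindent\textbf{\textup{(a) Semi-global existence.}} There is a unique smooth solution on $\{u_\infty\le u\le-a/4,\ 0\le\ub\le1\}$. It satisfies
\begin{equation}\label{bounds}
\begin{gathered}
|\hat\chi|+|\alpha|\le\frac{Ca^{1/2}}{|u|},\qquad|\tr\chi|\le\frac C{|u|},\qquad|\eta|+|\etab|+|\hat\chib|+|\beta|\le\frac{Ca^{1/2}}{|u|^2},\\
\Big|\tr\chib+\frac2{|u|}\Big|\le\frac C{|u|^2},\qquad|\omb|+|\rho|+|\sigma|\le\frac{Ca}{|u|^3},\qquad|\betab|\le\frac{Ca^{3/2}}{|u|^4}.
\end{gathered}
\end{equation}

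\noindent\textbf{\textup{(b) Formation of a trapped surface.}} If moreover
\begin{equation}\label{lower}
\int_0^1|u_\infty|^2\big(|\hat\chi_0|^2+T_{44}\big)(u_\infty,\ub,\theta)\,d\ub\ge a\qquad\text{for every }\theta,
\end{equation}
then $S_{-a/4,1}$ is trapped.
\end{theorem}

\begin{remark}
In \cite{AMY}, (i) is printed without the factor $|u_\infty|^{-1}$, but that factor is present in the norms and in the construction of the data there. Our (iii) is less restrictive than its counterpart, which uses the larger fields $\partial_{\theta^A}$ and $|u|^{-1}p^3\partial_{p^A}$, and also $|u|\partial_u$.
\end{remark}

\begin{remark}
Hypothesis (iv) is not listed in \cite{AMY}, and in this respect Theorem~\ref{main} is weaker than the printed statement. It is used in the proof there, however. The left side of \eqref{flux0} is controlled by the initial norms whose boundedness is asserted at the start of \cite[\S3.1]{AMY} and is then propagated.

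That bound does not follow from three derivatives of $f_0$. Take $\hat\chi_0=0$ and $f_0=n^{-7/2}(2+\sin n\theta^1)\varphi$ with a fixed bump function $\varphi$. Derivatives of order at most three tend to zero as $n\to\infty$. This includes transversal ones, as each $\partial_u$ costs a factor $n$ on $f$ and $n^2$ on the metric. But $\gamma$ is $\Phi^2$ times the round metric, with $\partial_{\ub}^2\Phi=-\frac12T_{44}\Phi$. Two angular derivatives of its Gauss curvature therefore have size $n^{1/2}$, and \eqref{flux0} fails by the Gauss equation.

Thus Theorem~\ref{main} covers the data to which the argument of \cite{AMY} applies. We do not know whether it holds with (iv) removed.
\end{remark}

\subsection{Summary of the argument}

Put $\eps=a^{-1/2}$ and $t=a/|u|\in(0,4]$, and multiply the metric by $\eps^2t^2$. Both null coordinates now range over bounded intervals, the spheres have radius about $\eps^{-1}$, and all Ricci coefficients and curvature components have size $O(\eps)$. Because the conformal factor is an optical function, the equations stay regular as $t\to0$. By finite speed of propagation we may work over a patch of bounded size. There every nonlinear term and every matter term is $O(\eps^2)$, and the linear terms are triangular. In the Vlasov equation, forces of size $\eps$ act on a beam of width $\eps$, so its commutators have bounded coefficients.

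The rescaling combines the boost of \cite{Ca} (compare the parabolic scaling in \cite{KR}) with a compactification of past null infinity, and it reproduces the weights of \cite{An}. Identities \eqref{codazzi} and \eqref{bianchi} below are instances of the conformal field equations \cite{Fr,JTV}. Angular localization is used in \cite{RT}. The use of horizontal lifts comes from \cite{Ta,AMY}; for the rescaled metric they need no modification. Apart from standard identities, we quote only the local existence theorems stated in Section~\ref{completion}.

\section{Basic setup}

\subsection{The double null gauge}\label{gauge}

This subsection applies to any metric of the form \eqref{metric}. Write $v=\ub$, let $(e_1,e_2)$ be an orthonormal frame on the spheres, and let Greek indices refer to $e_1,\dots,e_4$. Let $D$ be the Levi-Civita connection, with $[D_\mu,D_\nu]\xi_\kappa=R_{\mu\nu\kappa\iota}\xi^\iota$. Let $\nabla_3,\nabla_4,\nabla$ be its projections to the spheres. Since $e_4=-2\operatorname{grad}u$, the tensor $De_4$ is symmetric, and
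\[
\begin{aligned}
D_Ae_4&=\chi_A{}^Be_B-\eta_Ae_4,&\quad D_3e_4&=2\eta^Ae_A-\omb e_4,&\quad D_4e_4&=0,\\
D_Ae_3&=\chib_A{}^Be_B+\eta_Ae_3,& D_4e_3&=2\etab^Ae_A,& D_3e_3&=\omb e_3 .
\end{aligned}
\]
This defines the Ricci coefficients $\Gamma=(\chi,\chib,\eta,\etab,\omb)$. A hat denotes the trace-free part. We have
\begin{equation}\label{metriceq}
\partial_v\gamma=2\Omega^2\chi,\qquad\partial_vb=2\Omega^2(\etab-\eta),\qquad2e_3\log\Omega=\omb,\qquad2\nabla\log\Omega=\eta+\etab .
\end{equation}
The definition of curvature, applied to $e_3$, gives
\begin{align}
\nabla_3\chib_{AB}&=-\chib_A{}^C\chib_{CB}+\omb\,\chib_{AB}-R_{A3B3},\qquad
\nabla_3\etab_A=\chib_A{}^B(\eta-\etab)_B+\tfrac12R_{A334},\label{str3}\\
\nabla_4\chib_{AB}&=2\nabla_A\etab_B+2\etab_A\etab_B-\chi_A{}^C\chib_{CB}+R_{4AB3}.\label{str4}
\end{align}
The null components of a tensor $W$ with the symmetries of the Weyl tensor are
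\[
\alpha=W_{A4B4},\quad\beta=\tfrac12W_{A434},\quad\rho=\tfrac14W_{3434},\quad\sigma=\tfrac14{}^\star W_{3434},\quad\betab=\tfrac12W_{A334},\quad\alphab=W_{A3B3}.
\]
We list them as $(\Psi_0,\dots,\Psi_4)=(\alpha/\sqrt2,\ \beta,\ (\rho,\sigma),\ \betab,\ \alphab/\sqrt2)$.

Spacetime tensors are identified with their null components, which are tensors on the spheres. We write $\phi*\psi$ for a sum of contractions of such components using $\gamma$ and its area form. The coefficients may be universal polynomials in $t$ and $\eps$ and, on the mass shell, in the variable $q$ introduced below. In particular $1*\phi$ is linear in $\phi$, and $D_\mu\phi=\nabla_\mu\phi+\Gamma*\phi$.

The letter $Z$ stands for $\nabla_4$ or $\nabla$. The functions $e_\mu u$ are constant, so brackets of frame fields have no $e_3$ component. Together with the Gauss equation for the curvature of the projected connection, this gives
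\begin{equation}\label{comm}
[\nabla_\mu,Z]\phi=\Gamma*Z\phi+(R_{\mu\nu AB}+\Gamma*\Gamma)*\phi .
\end{equation}

\subsection{The conformal rescaling}

Let $\eps=a^{-1/2}$, $t=a/|u|$, $t_\infty=a/|u_\infty|$ and $\Theta=\eps t$, so that $dt=\Theta^2du$. \emph{From now on the original quantities carry the label $\ph$, and unlabelled geometric quantities refer to}
\[
g=\Theta^2g^{\ph}=-4\Omega^2\,dt\,dv+\gamma_{AB}(d\theta^A-b^Adt)(d\theta^B-b^Bdt).
\]
Here $\gamma=\Theta^2\gamma^\ph$ and $b=\Theta^{-2}b^\ph$. This metric has the form \eqref{metric} with $t$ in place of $u$, and its frame is $e_4=e_4^\ph$, $e_A=\Theta^{-1}e_A^\ph$, $e_3=\Theta^{-2}e_3^\ph$. Let $W$ be its Weyl tensor, and define
\[
h=t^{-1}De_4=-2t^{-1}D^2t,\qquad\W=t^{-1}W .
\]
Then $h_{AB}=\chi_{AB}/t$, $h_{3A}=2\eta_A/t$, $h_{33}=2\omb/t$ and $h_{4\mu}=0$. We write $\tr h$ and $\hat h$ for the trace and trace-free part of $h_{AB}$, and $\Psi_j$ for the components of $\W$. Comparing frame components,
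\begin{equation}\label{dict}
\begin{gathered}
\chi^\ph=\chi,\qquad(\eta,\etab)^\ph=\Theta(\eta,\etab),\qquad\omb^\ph=\Theta^2\omb,\qquad\chib^\ph_{AB}=\Theta^2\chib_{AB}-|u|^{-1}\delta_{AB},\\
\Psi_j^\ph=t\Theta^j\Psi_j,\qquad\nabla=\eps|u|\nabla^\ph .
\end{gathered}
\end{equation}
By (ii) we may attach the Minkowskian region $-1\le v\le0$. There the spheres are round of radius $\eps^{-1}(1+\eps^2tv)$, and
\begin{equation}\label{mink}
h_{AB}=\frac{\eps^2}{1+\eps^2tv}\,\delta_{AB},\qquad\chib_{AB}=vh_{AB},\qquad h_{3\mu}=\etab=\W=f=0 .
\end{equation}

\subsection{Coordinates on the mass shell}

The map $p^\ph\mapsto p=\Theta^{-2}p^\ph$ takes orbits of the null geodesic flow of $g^\ph$ to those of $g$. Hence $F=f/a$ is constant along the latter. Write
\[
p=\lambda\ell,\qquad\ell=e_3+\eps q+\tfrac14\eps^2|q|^2e_4,
\]
where $\lambda>0$ and $q$ is tangent to the spheres. In the angular coordinates $\theta/\eps$ we have $\lambda=(p^3)^\ph$ and $q^A=u^2(p^A/p^3)^\ph$. Changing variables in \eqref{EV} gives
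\begin{equation}\label{tau}
T=\eps^2t^2\tau,\qquad\tau_{\mu\nu}=\int F\ell_\mu\ell_\nu\,d\varpi,\qquad d\varpi=\lambda^3\,d\lambda\,dq,
\end{equation}
where $dq$ is the area measure of $\gamma$ on the tangent plane.

\subsection{The structure and Bianchi equations}

Put
\[
U=(h,\ \chib,\ \etab,\ \Psi_0,\dots,\Psi_3,\ \eps^2\tau),
\]
so that $\Gamma=1*U$. The letter $E$ denotes any expression of the form $U*U+\eps^2*(\tau,D\tau)$.

\begin{lemma}\label{equations}
We have $R=1*(U,\Psi_4)$ and $R_{\mu\nu AB}=1*U$. For $0\le j\le3$ there are constant matrices $A_j^B$ such that
\begin{equation}\label{pairs}
\nabla_3\Psi_j=A_j^B\nabla_B\Psi_{j+1}+U*\Psi_4+E,\qquad\nabla_4\Psi_{j+1}=(A_j^B)^{\mathsf T}\nabla_B\Psi_j+U*\Psi_4+E .
\end{equation}
Moreover,
\begin{gather}
\nabla_4h_{AB}=-\sqrt2\,\Psi_0+E,\qquad\nabla_4h_{3A}=1*\Psi_1+E,\qquad\nabla_4h_{33}=1*\Psi_2+E,\label{h4}\\
\nabla_3\chib=-\sqrt2\,t\Psi_4-\tfrac12h_{33}\gamma+E,\qquad\nabla_3\etab_A=t(\Psi_3)_A-\tfrac12h_{3A}+E,\label{in3}\\
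\nabla_3h_{AB}=\nabla_Ah_{3B}+1*\Psi_2+E .\label{h3}
\end{gather}
\end{lemma}

\begin{proof}
The Schouten tensors of the two metrics are related by $P^\ph=P+\Theta^{-1}D^2\Theta-\frac12\Theta^{-2}|D\Theta|^2g$. Here $P^\ph=\frac12T$ and $D\Theta$ is null. Therefore
\begin{equation}\label{riem}
P=\tfrac12(h+\eps^2t^2\tau),\qquad R_{\mu\nu\kappa\iota}=t\W_{\mu\nu\kappa\iota}+g_{\mu\kappa}P_{\nu\iota}-g_{\mu\iota}P_{\nu\kappa}-g_{\nu\kappa}P_{\mu\iota}+g_{\nu\iota}P_{\mu\kappa}.
\end{equation}
This proves the claims about $R$, and turns \eqref{str3} into \eqref{in3}.

Next, $D_\mu(th_{\nu\kappa})-D_\nu(th_{\mu\kappa})=R_{\mu\nu\kappa4}$ and $D_\mu t=-\frac12g_{\mu4}$. The undifferentiated $h$ terms equal $\frac12(g_{\nu4}h_{\mu\kappa}-g_{\mu4}h_{\nu\kappa})$ on both sides. Cancelling them and dividing by $t$, we get
\begin{equation}\label{codazzi}
D_\mu h_{\nu\kappa}-D_\nu h_{\mu\kappa}=\W_{\mu\nu\kappa4}+\eps^2*\tau .
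\end{equation}
Since $h_{4\kappa}=0$, the case $\mu=4$ gives \eqref{h4}. The case $(\mu,\nu,\kappa)=(3,A,B)$ gives \eqref{h3}.

Finally, the conformal covariance of the divergence of the Weyl tensor and the Bianchi identity of $g^\ph$ give
\begin{equation}\label{bianchi}
D^\mu\W_{\mu\nu\kappa\iota}=\frac1{2t}\big(D^\ph_\kappa T_{\iota\nu}-D^\ph_\iota T_{\kappa\nu}\big)=\eps^2*(\tau,D\tau).
\end{equation}
The last step uses \eqref{tau} and the fact that the frame components of $D^\ph-D$ are constants times $t^{-1}$. The null decomposition of \eqref{bianchi} is algebraic and valid on any metric; see \cite[\S7.3]{CK}. Up to terms $\Gamma*\W$ and components of the right side, it reads
\[
\begin{aligned}
\nabla_3\alpha&=\nabla\hat\otimes\beta,&\nabla_4\beta&=\operatorname{div}\alpha,\\
\nabla_3\beta&=\nabla\rho+{}^\star\nabla\sigma,&\nabla_4(\rho,\sigma)&=(\operatorname{div}\beta,-\operatorname{div}{}^\star\beta),\\
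\nabla_3(\rho,\sigma)&=-(\operatorname{div}\betab,\operatorname{div}{}^\star\betab),&\nabla_4\betab&=-\nabla\rho+{}^\star\nabla\sigma,\\
\nabla_3\betab&=-\operatorname{div}\alphab,&\nabla_4\alphab&=-\nabla\hat\otimes\betab,
\end{aligned}
\]
where $(\nabla\hat\otimes\beta)_{AB}=\nabla_A\beta_B+\nabla_B\beta_A-\gamma_{AB}\operatorname{div}\beta$. Each row has the form \eqref{pairs}.
\end{proof}

\section{Preliminary estimates}

\subsection{Localization and bootstrap assumptions}

Suppose that a smooth solution exists on $[t_\infty,t_*]\times[-1,v_*]\times\mathbb S^2$, where $t_*\le4$ and $0\le v_*\le1$. Fix $\theta_0\in\mathbb S^2$, and let $x$ be normal coordinates at $\theta_0$ for the round metric of radius $\eps^{-1}$. For a large absolute constant $c$, set
\[
\K=\{t_\infty\le t\le t_*,\quad-1\le v\le v_*,\quad|x|+c(t+v)\le1+5c\}.
\]
Let $\K_{t,v}$ be the part of $\K$ at time $t$ on which the second coordinate is at most $v$. Our norms are the functions of $(t,v)$
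\[
\|\phi\|_k^2=\sum_{j\le k}\int_{\K_{t,v}}|Z^j\phi|^2\,dv'\,d\mu_\gamma,\qquad\bulk{\phi}_k^2=\int_{t_\infty}^t\|\phi\|_k^2(t',v)\,dt',
\]
where the sum includes all words $Z^j$ of length $j$. The bootstrap assumptions, made throughout $\K$, are
\begin{equation}\label{boot}
|\Omega-1|+|b|+|\gamma-dx^2|\le\tfrac1{10},\qquad\|U\|_2+\bulk{\Psi_4}_2\le M\eps .
\end{equation}
Constants $C$, and those implicit in $\lesssim$, depend only on $\I$ and the order of differentiation. Constants $C_M$ may also depend on $M$. We take $\eps$ small in terms of $\I$ and $M$.

\subsection{Sobolev embedding and products}

For $v\ge0$ the sets $\K_{t,v}$ are convex subsets of $\mathbb R^3$ of bounded diameter, and each contains a ball of fixed radius. Since $|Z|\phi||\le|Z\phi|$, the Euclidean Sobolev inequalities give
\begin{equation}\label{sob}
\|\phi\|_{L^6}\lesssim\|\phi\|_1,\qquad\|\phi\|_{L^\infty}\lesssim\|\phi\|_2,\qquad\|\phi*\psi\|_0\lesssim\|\phi\|_i\|\psi\|_j\quad(i+j\ge2).
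\end{equation}
For scalars they also give $\|\phi\|_{C^{1/2}}\lesssim\|\phi\|_2$. In particular $|\Gamma|\le CM\eps\le1$. Write $k'=\max(2,k-1)$. Leibniz's rule and \eqref{sob} yield, for $j\ge0$ and $k\ge2$,
\begin{equation}\label{prod}
\|\phi*\psi\|_j\lesssim\|\phi\|_{\max(2,j)}\|\psi\|_j,\qquad\|\phi*\psi\|_k\lesssim\|\phi\|_k\|\psi\|_{k'}+\|\phi\|_{k'}\|\psi\|_k .
\end{equation}
By \eqref{comm} and Lemma~\ref{equations}, $[\nabla_\mu,Z^j]\phi$ is a sum of terms $Z^i(U,U*U)*Z^l\phi$ with $i+l\le j$. So for $j\le k$,
\begin{equation}\label{commest}
\|[\nabla_\mu,Z^j]\phi\|_0\lesssim(1+\|U\|_{k'})\big(\|U\|_k\|\phi\|_{k'}+\|U\|_{k'}\|\phi\|_k\big).
\end{equation}

\subsection{Energy and transport inequalities}

\begin{proposition}\label{linear}
Assume \eqref{boot}, and let $A^B$ be one of the $A^B_j$ or zero. Suppose that
\[
\nabla_3\phi=A^B\nabla_B\psi+G,\qquad\nabla_4\psi=(A^B)^{\mathsf T}\nabla_B\phi+G',\qquad\psi=0\text{ for }v\le0,
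\]
where $\phi$ and $\psi$ may carry further indices on which $A^B$ does not act. Then
\begin{align}
\|\phi\|_0^2+\partial_v\bulk{\psi}_0^2&\lesssim\|\phi\|_0^2(t_\infty,v)+\bulk{(\phi,\psi,G,G')}_0^2,\label{en1}\\
\|\phi\|_0+\bulk{\psi}_0&\lesssim\|\phi\|_0(t_\infty,v)+\bulk{(G,G')}_0 .\label{en2}
\end{align}
For an arbitrary tensor $\psi$, with $m=\sup_{v=-1}|\psi|$,
\begin{equation}\label{en3}
\partial_v\|\psi\|_0^2\lesssim m^2+\|(\psi,\nabla_4\psi)\|_0^2,\qquad\|\psi\|_0\lesssim m+\|\nabla_4\psi\|_0 .
\end{equation}
\end{proposition}

\begin{proof}
The vector field $J=|\phi|^2e_3+|\psi|^2e_4-2\langle\phi,A^B\psi\rangle e_B$ has divergence
\[
2\langle\phi,G\rangle+2\langle\psi,G'\rangle+\Gamma*(\phi,\psi)*(\phi,\psi).
\]
Integrate it over $\K\cap\{t'\le t,\ v'\le v\}$. For large $c$ we have $J(|x|+c(t+v))\ge0$, so the lateral boundary term has the good sign. The two future null boundaries give the left side of \eqref{en1}. Gr\"onwall's inequality, first in $t$ and then in $v$, gives \eqref{en2}. For \eqref{en3}, integrate $\partial_v|\psi|^2=2\Omega^2\langle\psi,\nabla_4\psi\rangle$ along the generators and use Gr\"onwall's inequality in $v$.
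\end{proof}

\section{Estimates for the characteristic data}

\begin{proposition}\label{data}
At $t=t_\infty$ we have $\|F\|_3\le C$, in the norm \eqref{Fnorm} below, and
\[
\begin{gathered}
\|(\Psi_0,h_{AB},\chib)\|_2+|b|+|\gamma-dx^2|\le C\eps,\\
\|(\Psi_1,\Psi_2,\Psi_3,h_{3A},h_{33},\etab,\eps^2\tau)\|_2+|\tr\chib|+t_\infty^{-1}|\etab|\le C\eps^2 .
\end{gathered}
\]
All higher norms of $U$ and $F$ at $t=t_\infty$ are bounded in terms of the data, independently of $v_*$.
\end{proposition}

\begin{proof}
Let $n=5$ in the first case of (iv), and $n=3$ in the second. On $t=t_\infty$ we have $\Omega=1$, hence $e_4=\partial_v$ and $\etab=-\eta$. Write $O_m(\delta)$ for a tensor whose coordinate components have $C^m$ norm at most $C\delta$ in $(v,x)$. By (i) and \eqref{dict},
\[
|\nabla_4^m\nabla^i\hat h|\le\I\eps^{1+i}\qquad(i+m\le5).
\]
By (iii) and (iv), $F$ is bounded in $C^n$ as a function of $(v,x,q,\log\lambda)$, and $q$ and $\lambda$ are bounded on its support. We integrate along the generators, starting from \eqref{mink}.

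\emph{Step 1: $\gamma$, $h_{AB}$ and $\Psi_0$.} The first variation formula and the Raychaudhuri equation read
\[
\partial_v\gamma_{AB}=2t_\infty h_{AB},\qquad\partial_v\tr h=-t_\infty\big(\tfrac12(\tr h)^2+|\hat h|^2+\eps^2\tau_{44}\big).
\]
As long as $\gamma$ is within $\frac1{10}$ of $dx^2$ in $C^n$, covariant and coordinate derivatives of order at most $n$ control each other. Then $\hat h=O_n(\eps)$, $\nabla\hat h=O_{n-1}(\eps^2)$ and $\tau=O_n(1)$. The two equations give $\tr h=O_n(\eps^2)$ and $\gamma-dx^2=O_n(\eps)$, so by continuity these bounds hold for all $v$. The $(4,A,B)$ component of \eqref{codazzi} now gives $\Psi_0=O_{n-1}(\eps)$.

\emph{Step 2: $h_{3A}$ and $\Psi_1$.} The $(A,B,C)$ and $(4,3,A)$ components of \eqref{codazzi} are
\[
\Psi_1=1*\nabla h_{AB}+h_{AB}*h_{3C}+\eps^2*\tau,\qquad\nabla_4h_{3A}=1*\Psi_1+h_{AB}*h_{3C}+\eps^2*\tau .
\]
Eliminating $\Psi_1$ leaves a linear ODE for $h_{3A}$. Hence $h_{3A},\Psi_1=O_{n-1}(\eps^2)$. This also bounds $\etab_A=-\frac12t_\infty h_{3A}$ and, by \eqref{metriceq}, $b$.

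\emph{Step 3: $\chib$ and $\Psi_2$.} By the identities \eqref{lift}, \eqref{vlasov} and \eqref{Dtau} below, the right side of \eqref{bianchi} has the form $\mathcal S=O_{n-1}(\eps^2)+O_{n-1}(\eps)*\chib$. From \eqref{str4}, \eqref{riem} and the Bianchi equations,
\begin{align*}
\nabla_4\chib&=h_{AB}+1*(\nabla\eta,\Psi_2,\eps^2\tau)+\chi*\chib+\eta*\eta,\\
\nabla_4\Psi_{j+1}&=1*\nabla\Psi_j+\chi*\Psi_{j+1}+\eta*\Psi_j+\chib*\Psi_{j-1}+\mathcal S\qquad(j=1,2).
\end{align*}
Thus $y=(\eps^{-1}\chib,\eps^{-2}\Psi_2)$ solves a linear ODE whose coefficients and source are $O_{n-2}(1)$. Both $y$ and $\nabla_4y$ are therefore $O_{n-2}(1)$. The trace of the first equation then gives $|\tr\chib|\le C\eps^2$.

If $n=5$, we have shown $\|y\|_2\le C$. If $n=3$, only $\|\nabla^2y\|_0$ is missing, since $[\nabla_4,\nabla]$ has bounded coefficients by Step 1. It is supplied by \eqref{flux0}, which by \eqref{dict} implies
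\begin{equation}\label{flux1}
\|\nabla^2(\eps^{-1}\chib,\ \eps^{-2}\Psi_2,\ \eps^{-2}\Psi_3)\|_0\le C\eps .
\end{equation}

\emph{Step 4: $\Psi_3$, $h_{33}$ and $F$.} If $n=5$, the equation with $j=2$ gives $\Psi_3=O_2(\eps^2)$. If $n=3$, it gives $\|\Psi_3\|_1+\|\nabla_4\Psi_3\|_1\le C\eps^2$, and \eqref{flux1} supplies $\nabla^2\Psi_3$. Integrating $\nabla_4h_{33}=1*\Psi_2+\eta*h_{3A}+\eps^2*\tau$ bounds $h_{33}$. By \eqref{lift}, the norm $\|F\|_3$ involves three coordinate derivatives of $F$ and $\gamma$, and two derivatives of $\eps^{-1}\Gamma$. So it is bounded too.

The last assertion follows by differentiating the same ODEs further.
\end{proof}

\section{Estimates for the Vlasov matter}

\subsection{Commutation}

We consider tensors $G$ on the spheres that also depend on $(q,\lambda)$. The operator $\nabla_\mu$ acts on them with $q$ parallel and $\lambda$ fixed. It commutes with the vertical derivatives $Y\in\{\partial_q,\lambda\partial_\lambda\}$.

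An infinitesimal Lorentz transformation $\dot p=\Lambda p$ acts on the mass shell by
\[
\dot\lambda=\lambda(\Lambda\ell)^3,\qquad\eps\dot q^A=(\Lambda\ell)^A-\eps q^A(\Lambda\ell)^3,
\]
that is, as a vector field of the form $\eps^{-1}\Lambda*Y$. The connections $D$ and $\nabla$ differ by such a transformation with entries $1*\Gamma$. The horizontal lift of $e_\mu$ is therefore
\begin{equation}\label{lift}
V_\mu=\nabla_\mu+\eps^{-1}\Gamma*Y,
\end{equation}
where $\omb$ occurs only for $\mu=3$. We use \eqref{lift} to define $V_\mu$ on tensors. The Vlasov equation is
\begin{equation}\label{vlasov}
XF=0,\qquad X=\ell^\mu V_\mu=V_3+\eps q^AV_A+\tfrac14\eps^2|q|^2V_4 .
\end{equation}
Parallel transport preserves the measure $\lambda\,d\lambda\,dq$ on the null cones, so
\begin{equation}\label{Dtau}
D_\kappa\tau_{\mu\nu}=\int(V_\kappa F)\,\ell_\mu\ell_\nu\,d\varpi .
\end{equation}
Let $V$ stand for any of $V_A$, $V_4$, $Y$, but not $V_3$, and set
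\begin{equation}\label{Fnorm}
\|G\|_k^2=\sum_{j\le k}\int_{\K_{t,v}}\int|V^jG|^2\,d\varpi\,dv'\,d\mu_\gamma .
\end{equation}

\begin{lemma}\label{commX}
$[X,V]G=(1,\ \eps^{-1}U,\ \eps^{-1}\Psi_4)*VG+(U,\ U*U)*G$.
\end{lemma}

\begin{proof}
We have $[X,V]=\ell^\mu[V_\mu,V]-(V\ell^\mu)V_\mu$. Since $\ell^3=1$, the last term contains no $V_3$, and its coefficients are $1*(1,\Gamma)$. By \eqref{lift}, $[V_\mu,Y]=\eps^{-1}\Gamma*Y$.

On scalars, $[V_\mu,V_\nu]$ is the horizontal lift of $[e_\mu,e_\nu]$ minus the vertical field generated by $\Lambda=R(e_\mu,e_\nu)$. Choose $(e_1,e_2)$ to be $\nabla$-parallel at the point in question. Then $[e_\mu,e_\nu]$ has coefficients $1*\Gamma$ and no $e_3$ component. So $[V_\mu,V_\nu]=\Gamma*V+\eps^{-1}R*Y$. On tensors one adds the undifferentiated term of \eqref{comm}. Now apply Lemma~\ref{equations}.
\end{proof}

No derivative of $U$ or $\Psi_4$ appears in Lemma~\ref{commX}. This is why elliptic estimates are unnecessary.

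\subsection{The support and the derivatives of $F$}

\begin{lemma}\label{support}
If \eqref{boot} holds, then $|q|+\lambda\le C$ on the support of $F$ over $\K$. Along each trajectory in that support, $\lambda$ changes by at most a factor $2$.
\end{lemma}

\begin{proof}
The lateral boundary of $\K$ is spacelike, so past-directed causal curves leave $\K$ through $t=t_\infty$ or $v=-1$. Every trajectory in the support therefore starts in the support of $f_0$. Since $D_3e_3=\omb e_3$, the geodesic equation $D_\ell(\lambda\ell)=0$ gives $|X\log\lambda|\lesssim|\Gamma|$ and $|X|q||\lesssim|\Gamma||q|$ as long as $\eps|q|\le1$. As $Xt=1$ and $|\Gamma|\le CM\eps$, the claim follows.
\end{proof}

\begin{proposition}\label{vlasovest}
Assume \eqref{boot} and let $k\ge2$. With a constant $B$ depending only on $k$, $\I$ and $\sup\eps^{-1}\|U\|_{k'}$,
\begin{equation}\label{moments}
\|(\tau,\ D\tau,\ \eps^{-1}D_3\tau)\|_k\le B\|F\|_{k+1},
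\end{equation}
and
\begin{multline}\label{Fenergy}
\|F\|_{k+1}^2\le B\|F\|_{k+1}^2(t_\infty,v)\\
+B\int_{t_\infty}^t\Big[\big(1+\eps^{-1}\|\Psi_4\|_{k'}\big)\|F\|_{k+1}+\eps^{-1}\|(U,\Psi_4)\|_k\|F\|_3\Big]\|F\|_{k+1}\,dt' .
\end{multline}
In particular,
\begin{equation}\label{Fbound}
\|F\|_3+\|(\tau,\ D\tau,\ \eps^{-1}D_3\tau)\|_2\le C_M .
\end{equation}
\end{proposition}

\begin{proof}
Let $G$ be supported in $\operatorname{supp}F$. By Lemma~\ref{support}, polynomials in $q$ are bounded there, and the fibres have bounded $\varpi$-measure. Using \eqref{lift} and integrating by parts in $(q,\lambda)$,
\begin{equation}\label{parts}
Z\int1*G\,d\varpi=\int1*VG\,d\varpi+\eps^{-1}\Gamma*\int1*G\,d\varpi .
\end{equation}
Induction and \eqref{prod} give $\|\int1*G\,d\varpi\|_j\le B\|G\|_j$ for $j\le k$. Then \eqref{moments} follows from \eqref{Dtau}, because $V_3F=\eps*VF$ by \eqref{vlasov}.

Put $N(G)=(\int|G|^2d\varpi)^{1/2}$. The same integration by parts, applied to $|G|^2$, gives $|ZN(G)|\le BN(VG)+BN(G)$. So the Sobolev inequalities hold for $N(G)$. For a tensor $\phi$ independent of the momentum, they give
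\begin{equation}\label{mixed}
\|\phi*G\|_0\le B\|\phi\|_i\|G\|_j\qquad(i+j\ge2).
\end{equation}
Also $V(1*\phi)=1*(\phi,\ Z\phi,\ \eps^{-1}\Gamma*\phi)$. By \eqref{prod}, for $i\le j\le k$, the tensor $V^i(1*\phi)$ is then a sum of terms $1*\phi'$ with $\|\phi'\|_{j-i}\le B\|\phi\|_j$.

Let $j\le k+1$. By Lemma~\ref{commX}, $XV^jF$ is a sum of terms
\[
V^i(1*\phi)*V^lF,\qquad\phi\in\{1,\ \eps^{-1}U,\ \eps^{-1}\Psi_4,\ U*U\},\qquad i\le k,\quad i+l\le k+1 .
\]
If $i\le k'$, then $(k'-i)+(k+1-l)\ge2$, and \eqref{mixed} bounds the term by $B\|\phi\|_{k'}\|F\|_{k+1}$. Otherwise $i=k$ and $l\le1$, and the bound is $B\|\phi\|_k\|F\|_3$.

The divergence of $X$ with respect to $d\mathrm{vol}_g\,d\varpi$ is $\eps^{-1}\Gamma*1$, which is bounded by $B$. Integrate $X|V^jF|^2$ over the mass shell above $\K\cap\{t'\le t,\ v'\le v\}$. Since $\ell$ is future causal, all future boundary terms are nonnegative, and \eqref{Fenergy} follows.

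For $k=2$, \eqref{boot} gives $\int\eps^{-1}\|\Psi_4\|_2\,dt\le2M$. Gr\"onwall's inequality and Proposition~\ref{data} then give \eqref{Fbound}.
\end{proof}

\section{Energy estimates and completion of the proof of semi-global existence}\label{completion}

\subsection{Curvature and Ricci coefficients}

\begin{proposition}\label{close}
If \eqref{boot} holds, then
\begin{align}
\|(\Psi_0,h_{AB},\chib)\|_2&\le C\eps+C_M\eps^2,\label{first}\\
\|(\Psi_1,\Psi_2,\Psi_3,\tr h,h_{3A},h_{33},\etab,\eps^2\tau)\|_2+\bulk{\Psi_4}_2&\le C_M\eps^2,\label{second}\\
|\tr\chib|+t^{-1}|\etab|+|\Omega-1|+|b|+\eps|\gamma-dx^2|&\le C_M\eps^2 .\label{third}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{prod} and \eqref{Fbound}, $\|E\|_2+\bulk{U*\Psi_4}_2\le C_M\eps^2$. Apply $Z^i$, $i\le2$, to \eqref{pairs}--\eqref{in3}. By \eqref{commest}, the commutators are at most $C_M\eps^2$ in $\|\cdot\|_0$ when they act on $U$, and in $\bulk{\cdot}_0$ when they act on $\Psi_4$.

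For each pair in \eqref{pairs}, inequality \eqref{en2} gives
\[
\|\Psi_j\|_2+\bulk{\Psi_{j+1}}_2\le C\|\Psi_j\|_2(t_\infty,v)+C_M\eps^2\qquad(0\le j\le3).
\]
With Proposition~\ref{data}, this proves the bounds on all $\Psi_j$. Next, \eqref{en3} and \eqref{mink}, applied to \eqref{h4}, give the bounds on $h$. For $\tr h$ we use that $\Psi_0$ is trace-free. Then \eqref{en2} with $A^B=0$ and $\psi=0$, applied to \eqref{in3}, gives the bounds on $\chib$ and $\etab$. This proves \eqref{first} and \eqref{second}.

Since $\Psi_4$ is trace-free, \eqref{in3} and \eqref{sob} now give $|e_3\tr\chib|+|\nabla_3\etab|\le C_M\eps^2$. Integrating along $e_3$ from $t=t_\infty$ bounds $\tr\chib$ and $t^{-1}\etab$. Integrating \eqref{metriceq} gives the rest of \eqref{third}.
\end{proof}

Fix $M$ large compared with the constants $C$ in Propositions~\ref{data} and~\ref{close}, and then take $\eps$ small. The inequalities \eqref{boot} hold strictly at $t=t_\infty$, and Proposition~\ref{close} improves them. By continuity in $t_*$, they hold on every rectangle on which the solution exists, for every $\theta_0$. So do \eqref{Fbound} and \eqref{first}--\eqref{third}. From now on $C_M$ is simply $C$. By \eqref{sob} and \eqref{dict}, these estimates give \eqref{bounds}.

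\subsection{Higher regularity}

\begin{proposition}\label{higher}
Every coordinate derivative of $\Omega$, $b$, $\gamma$ and $F$ is bounded by a constant that depends on the data but not on $(t_*,v_*)$.
\end{proposition}

\begin{proof}
In this proof constants may depend on the data, including $\eps$. Let $k\ge3$, and suppose inductively that $\|U\|_{k-1}+\|F\|_k+\bulk{\Psi_4}_{k-1}$ is bounded. Put
\[
y=\|(\chib,\etab,\Psi_0,\dots,\Psi_3)\|_k^2+\|F\|_{k+1}^2,\qquad z=\bulk{\Psi_4}_k^2 .
\]
Since $k'=k-1$, the estimates \eqref{prod}, \eqref{commest} and \eqref{moments} are linear in the top-order norms. Apply the first inequality in \eqref{en3} to $Z^jh$, $j\le k$, and use \eqref{h4} and Gr\"onwall's inequality in $v$. This gives $\|U\|_k^2\lesssim1+y$. Then \eqref{en1} and \eqref{Fenergy} give
\[
y+\partial_vz\lesssim1+z+\int_{t_\infty}^t\big(1+\|\Psi_4\|_{k-1}^2\big)\,y\,dt' .
\]
Gr\"onwall's inequality in $t$, and then in $v$, bounds $y$ and $z$. This completes the induction.

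By Sobolev embedding, all $Z$ derivatives of $U$ and all $V$ derivatives of $F$ are bounded. Here we use that $\lambda$ stays away from $0$ on the support, by Lemma~\ref{support}. The $\nabla_4$ equation for $\Psi_4$ is a linear ODE in $v$, and it bounds all $Z$ derivatives of $\Psi_4$.

Derivatives containing $m$ factors $\nabla_3$ are treated by induction on $m$. For $\chib,\etab,\Psi_0,\dots,\Psi_3$ and $F$, the equations express them through derivatives with fewer such factors. For $h$, and then for $\Psi_4$, the commuted $\nabla_4$ equations are linear ODEs in $v$ with bounded coefficients and sources. Finally, differentiating and integrating \eqref{metriceq} bounds the metric components and the Christoffel symbols of $\gamma$ to all orders. Covariant bounds thus become coordinate bounds.
\end{proof}

\subsection{Proof of Theorem \ref{main}(a)}

We use two local existence results for \eqref{EV}; see \cite[Theorems 12.1 and 12.2]{Ta}, and \cite{CB,Re,CP}. In both, the data are smooth, satisfy the constraints, and have compact momentum support away from $p=0$.
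\begin{enumerate}
\item[(L1)] Data on a spacelike hypersurface have a unique smooth maximal Cauchy development.
\item[(L2)] Compatible data on two null hypersurfaces that meet transversally in a spacelike sphere have a unique smooth development near that sphere, to its future.
\end{enumerate}
We conclude by the usual last slice argument, as in \cite[\S12]{Ta}.

Let $s_*\le5$ be the supremum of those $s\le5$ for which a smooth solution exists on the part $t+v<s$ of $[t_\infty,4]\times[-1,1]\times\mathbb S^2$. The region $v\le0$ is Minkowskian, so $s_*\ge t_\infty$. Every point with $v\ge0$ and $t+v<s_*$ lies in a rectangle to which Propositions~\ref{close} and~\ref{higher} apply. The solution therefore extends smoothly to $\Sigma=\{t+v=s_*\}$, with nondegenerate metric and with compact momentum support away from $p=0$.

Suppose $s_*<5$. The hypersurface $\Sigma$ is spacelike, and (L1) continues the solution into its domain of dependence. As usual, one reaches the null boundary of that domain by extending the data for the reduced equations past $\partial\Sigma$. If $\Sigma$ ends on $H_{u_\infty}$ at some $v<1$, then (L2) fills the wedge between this null boundary and the rest of $H_{u_\infty}$. The two pieces join smoothly, because their transversal derivatives solve the same transport equations with the same initial values. The double null coordinates continue for a short time by the method of characteristics. This contradicts the definition of $s_*$.

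Hence $s_*=5$, and the solution is smooth on the closed region. Uniqueness follows from uniqueness in (L1) and (L2), and \eqref{bounds} was proved above.\qed

\section{Dynamical formation of a trapped surface}

We prove Theorem~\ref{main}(b). Fix $\theta_0$, take $(t_*,v_*)=(4,1)$, and set
\[
\mathfrak e=\eps^{-2}|\hat h|^2+\tau_{44},\qquad\text{so that}\qquad|\hat\chi|^2+T_{44}=\eps^2t^2\mathfrak e .
\]
Hypothesis \eqref{lower} says that $\int_0^1\mathfrak e(t_\infty,v,\theta_0)\,dv\ge1$. We show that $\mathfrak e$ is almost independent of $t$.

By \eqref{first} and \eqref{Fbound}, $\|\mathfrak e\|_2\le C$. By \eqref{h3} and \eqref{second}, $\|\nabla_3\hat h\|_0\le C\eps^2$. By \eqref{Fbound}, $e_3(\tau_{44})=(D_3\tau)_{44}+\Gamma*\tau=O(\eps)$. Since $\partial_t=e_3-b$, it follows that $\|\partial_t\mathfrak e\|_0\le C\eps$.

On the cylinder $\{0\le v\le1,\ |x|\le1\}$, the function $\mathfrak e|_{t=4}-\mathfrak e|_{t=t_\infty}$ is therefore $O(\eps)$ in $L^2$ and $O(1)$ in $C^{1/2}$. Let $s$ be the maximum of its absolute value. By the H\"older bound, that absolute value is at least $s/2$ on a set of volume $\gtrsim s^6$. Hence $s^8\lesssim\eps^2$, and
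\[
\int_0^1\mathfrak e(4,v,\theta_0)\,dv\ge1-C\eps^{1/4}.
\]

On $t=4$, that is on $u=-a/4$, we have $\tr\chi=8\eps^2$ at $v=0$. The Raychaudhuri equation gives $\partial_v\tr\chi\le-16\eps^2\Omega^2\mathfrak e$. Since $\Omega=1+O(\eps^2)$,
\[
\tr\chi^\ph(-a/4,1,\theta_0)\le8\eps^2-16\eps^2\big(1-C\eps^{1/4}\big)<0
\]
for large $a$. By \eqref{bounds}, we also have $\tr\chib^\ph\le-8/a+C/a^2<0$ there. As $\theta_0$ was arbitrary, $S_{-a/4,1}$ is trapped.\qed

\end{document}
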